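\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gl}[1]{\mathbin{\#_{#1}}}
\DeclareMathOperator{\inte}{Int}

\title{\bfseries Gradient Flows on Classifying Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 We prove a converse to the theorem of Cohen, Jones, and Segal. If the
 classifying space of a polyhedral acyclic category is PL homeomorphic to
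 a closed smooth manifold $M$, then its stable and unstable
 stratifications come from a Morse--Smale gradient on $M$. This
 determines which categories are flow categories on $M$, and classifies
 Morse--Smale gradient flows up to topological equivalence in every
 dimension. The same construction shows that Bj\"orner's sphere condition
 characterizes Thom--Smale complexes, and that every finite framed flow
 category is isomorphic to the flow category of a Morse function.
\end{abstract}

\tableofcontents

\section{Introduction}

A Morse--Smale gradient $\xi$ has a \emph{flow category} $\cM(\xi)$, whose
objects are the critical points and whose morphisms are the broken
trajectories. Cohen, Jones, and Segal \cite{CJS} showed that, on a closed
manifold $M$, the classifying space $B\cM(\xi)$ is homeomorphic to $M$.
The gluing theory this needs was supplied in \cite{Weh,Qin18}. Starting
from the other end, Tamaki and Tanaka \cite{TT} gave the classifying space
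$BC$ of an acyclic topological category an \emph{unstable} and a
\emph{stable} stratification. The strata are open cones on the lower links
$L_x$ and the upper links $L_x^{\op}$ of the objects. We ask when this
structure comes from an actual gradient. The problem has three natural
forms.

\begin{question}\label{q:closed}
 Given a closed smooth manifold $M$, which categories are flow categories
 of Morse--Smale gradients on $M$?
\end{question}

\begin{question}\label{q:CW}
 Suppose that the boundary of a compact manifold is the top level of a
 Morse function. The descending manifolds of a Morse--Smale gradient then
 form a cell complex, the \emph{Thom--Smale complex}. Which stratified
 spaces arise in this way?
\end{question}

\begin{question}\label{q:framed}
 Abstract framed flow categories were introduced in \cite{CJS95} for
 situations, such as Floer theory, in which no finite-dimensional gradient
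 is available. Which of them are flow categories of Morse functions after
 all?
\end{question}

Call a finite acyclic topological category $C$ \emph{polyhedral} if its
morphism spaces are compact polyhedra and its composition maps are PL and
finite-to-one. Examples are finite posets, finite acyclic categories, and
PL flow categories.\footnote{Flow categories are defined in
\S\ref{s:flowcat}.} For such $C$, the space $BC$ and the links have
canonical PL structures. Let $WC\to C$ be the Boardman--Vogt resolution.
It is a homotopy equivalence on morphism spaces, and $WC$ is isomorphic to
$C$ when $C$ is a flow category. Our main result answers Question
\ref{q:closed}.

\begin{theorem}\label{t:closed}
 Let $M$ be a closed smooth manifold.
 \begin{enumerate}
  \item Let $C$ be a polyhedral category with $BC$ PL homeomorphic to $M$.
	Then $M$ carries a Morse--Smale gradient $\xi$ with
	$\cM(\xi)\cong WC$. There is a homeomorphism $BC\to M$ that takes
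	the unstable and stable strata to the descending and ascending
	manifolds of $\xi$.
  \item A topological category is isomorphic to the flow category of a
	Morse--Smale gradient on $M$ if and only if it is isomorphic to a
	PL flow category $K$ with $BK$ PL homeomorphic to $M$.
 \end{enumerate}
\end{theorem}

There is no restriction on the dimension, the fundamental group, or the
smooth structure of $M$. Recall that two flows are \emph{topologically
equivalent} if some homeomorphism matches their oriented trajectories.

\begin{corollary}\label{c:classification}
 The assignment $\xi\mapsto\cM(\xi)$ is a bijection from the topological
 equivalence classes of Morse--Smale gradients on $M$ to the PL flow
 categories $K$ with $BK$ PL homeomorphic to $M$, taken up to isomorphism
 of topological categories.

 For $n\le 7$, the gradients on all closed $n$-manifolds correspond in
 this way to the PL flow categories in which $L_x$ and $L_x^{\op}$ are PL
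 spheres with $\dim L_x+\dim L_x^{\op}=n-2$ for every $x$.
\end{corollary}

We also learn exactly how much of a manifold is remembered by its moduli
spaces of trajectories, with their smooth structures and compositions.

\begin{corollary}\label{c:PL}
 Two closed smooth manifolds carry Morse--Smale gradients with isomorphic
 smooth flow categories if and only if they are PL homeomorphic.
\end{corollary}

Bj\"orner \cite{Bjo} characterized the face posets of regular CW complexes
by the condition that all lower links are spheres. The PL form of his
condition, imposed on categories, answers Question \ref{q:CW}.

\begin{theorem}\label{t:CW}
 Let $C$ be a polyhedral category whose lower links are PL spheres. Then
 $WC$ is the flow category of a Morse--Smale gradient on a compact domain
 in some $\R^n$, whose boundary is the top level. Its Thom--Smale complex
 is $BC$ with the unstable stratification. Conversely, on any compact
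 manifold whose boundary is the top level, the flow category and the
 Thom--Smale complex have this form.
\end{theorem}

The answer to Question \ref{q:framed} is that all the finite ones are.

\begin{theorem}\label{t:framed}
 A finite smooth flow category admits a framing if and only if, up to a
 shift of the grading, it is isomorphic as a smooth flow category to the
 flow category of a Morse--Smale gradient on a compact cobordism. The
 cobordism can be taken to be the region between two regular levels of a
 Morse function on a sphere.
\end{theorem}

The ``if'' part is due to \cite{CJS95}. The converse produces
diffeomorphisms of all compactified moduli spaces that commute with
composition. It applies, for instance, to the Khovanov flow category of
any link diagram \cite{LS}.

\begin{example}
 Take three objects, with $K(1,2)=K(2,3)=S^1$ and with $K(1,3)$ a compact
 $3$-manifold $Y$ bounded by $S^1\times S^1$. The links $L_3$ and
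 $L_1^{\op}$ are the Dehn fillings of $Y$ along the first and the second
 factor. The other links are circles or empty. So $K$ occurs in Theorem
 \ref{t:CW} exactly when $Y$ is a knot exterior with the first factor as
 meridian. It occurs on a closed manifold exactly when both fillings are
 $S^3$. By \cite{GL}, $Y$ is then a solid torus, and we find the standard
 flow on $\mathbb{CP}^2$.
\end{example}

The closest earlier realization result that we know is that of Franks
\cite{Fra}, which concerns the closed connecting manifold of two adjacent
critical points. Benedetti \cite{Ben} passes from discrete to smooth Morse
functions at the level of numbers of critical points. Recently Calle and
Liu \cite{CL} studied $B\cM(\xi)$ without transversality, and Fourel
\cite{Fou} identified $\cM(\xi)$ with an exit-path $\infty$-category. Both
papers start from a given gradient. Gradient-like flows have been
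classified in dimensions two and three \cite{Pei,Fle}, and in higher
dimensions under restrictions such as the absence of heteroclinic
intersections; see the survey \cite{GGPZ}. The injectivity in Corollary
\ref{c:classification} is implicit in \cite{CJS}. What is new is the
determination of the image.

All three theorems rest on one observation. A gradient with flow category
$K$ can be assembled from two independent pieces of data, which we call a
lower and an upper \emph{cap}. They record how the moduli spaces sit in the
descending and in the ascending spheres. A single cap is a variant of the
framed embeddings of \cite{CJS95} and of the transverse CW complexes of
\cite{BRS}. For Theorem \ref{t:closed}, the two stratifications of $BC$
provide PL caps. One of them can be smoothed with no obstruction, and the
freedom in smoothing the other reaches every smoothing of $BC$. For the
other two theorems the missing caps are built by general position.

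The sections have the following contents.
\begin{itemize}
 \item \S\ref{s:rec} recalls flow categories, moduli spaces of
       trajectories, and smoothing theory.
 \item \S\ref{s:BC} describes flow lines and handles in $BC$, and defines
       caps.
 \item \S\ref{s:construction} constructs a gradient from a pair of caps.
 \item \S\ref{s:proofs} proves the results stated above.
 \item \S\ref{s:remarks} discusses the hypotheses and what remains open.
\end{itemize}

\section{Recollections}\label{s:rec}

\subsection{Flow Categories}\label{s:flowcat}

All categories have finitely many objects, numbered $1,\dots,m$, and
compact Hausdorff morphism spaces. We assume $C(x,x)=\{1_x\}$ and
$C(x,y)=\emptyset$ for $x>y$. Isomorphisms need not respect the numbering.
The composite of $\alpha:x\to y$ and $\beta:y\to z$ is written
$\alpha\beta$. The empty set is the sphere of dimension $-1$.

\begin{definition}
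 A \emph{collaring} of $K$ consists of a number $\varepsilon>0$ and open
 embeddings
 \[
  K(x,y)\times[0,\varepsilon)\times K(y,z)\longrightarrow K(x,z),\qquad
  (\alpha,t,\beta)\mapsto\alpha\gl{t}\beta,
 \]
 for $x<y<z$. We require $\alpha\gl{0}\beta=\alpha\beta$ and
 $(\alpha\gl{s}\beta)\gl{t}\gamma=\alpha\gl{s}(\beta\gl{t}\gamma)$, and
 that these triple products exhaust the intersection of the two collars
 involved.
\end{definition}

For $x<y$, let $K^\circ(x,y)$ be the open set of indecomposable morphisms.
Each non-identity morphism factors uniquely into indecomposable ones, and
$K(x,z)$ is covered by the open embeddings
\begin{equation}\label{e:corner}
 K^\circ(x,x_1)\times[0,\varepsilon)\times K^\circ(x_1,x_2)\times\cdots
 \times[0,\varepsilon)\times K^\circ(x_k,z)\longrightarrow K(x,z).
\end{equation}
We shall decrease $\varepsilon$ finitely many times in the course of each
proof.

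\begin{definition}
 A \emph{smooth flow category} is a collared category with a grading
 $|x|\in\mathbb{Z}$, such that $K^\circ(x,y)$ is a smooth manifold of
 dimension $|y|-|x|-1$ and the maps
 $K^\circ(x,y)\times(0,\varepsilon)\times K^\circ(y,z)\to K^\circ(x,z)$ are
 smooth open embeddings. \emph{PL flow categories} are defined in the same
 way.
\end{definition}

The maps \eqref{e:corner} make $K(x,z)$ a smooth manifold with corners, or
a compact polyhedron. An isomorphism of smooth flow categories is a
diffeomorphism on each morphism space; it need not preserve collars. Any
finite flow category in the usual sense, given by compact manifolds with
faces, has a smooth collaring \cite{Qin18}. (The condition on
intersections holds for small $\varepsilon$ by compactness.)

A \emph{framing} \cite{CJS95,LS} is a coherent trivialization of the
normal bundles of a coherent system of neat embeddings
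\[
 K(x,y)\longrightarrow
 \R^{d_{|x|}}\times\R_+\times\cdots\times\R_+\times\R^{d_{|y|-1}}.
\]
We use only the following consequence. There are vector spaces $F_x$, with
$\dim F_x-|x|$ constant, and bundle isomorphisms
$\psi_\alpha:F_x\oplus T_\alpha K(x,y)\oplus\R\to F_y$ such that
\begin{equation}\label{e:framing}
 \psi_{\alpha\gl{t}\beta}=\psi_\beta\circ(\psi_\alpha\oplus1)
 \qquad(0\le t<\varepsilon),
\end{equation}
where $T_{\alpha\gl{t}\beta}K=T_\alpha K\oplus\R\oplus T_\beta K$. To see
this, put
$F_x=\bigoplus_{a<|x|}(\R^{d_a}\oplus\R)\oplus\bigoplus_{a\ge|x|}\R^{d_a}$.
The framing gives \eqref{e:framing} along the faces, with the unit normal
in place of $\partial/\partial t$. Coherent systems of inward normal
fields form a convex set, so a homotopy near the faces gives
\eqref{e:framing} as stated.

\subsection{Morse--Smale Gradients}\label{s:morse}

Let $f$ be a Morse function on a compact manifold $M$ whose boundary, if
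any, consists of regular top and bottom levels. By a \emph{gradient} we
mean a vector field $\xi$ with $\xi f>0$ off the critical points and with
$\xi(u,v)=(-u,v)$ in Morse charts. It is the gradient of $f$ for a
suitable metric. It is \emph{Morse--Smale} if its descending and ascending
manifolds are transverse. On a closed manifold, the Morse--Smale gradient
of an arbitrary metric is topologically equivalent to one of these
\cite{Fra,Qin21}.

The space $\cM(x,y)$ consists of the broken trajectories going up from $x$
to $y$, with the Hausdorff metric. For any admissible numbering of the
objects we can change $f$, keeping $\xi$, so that $f(x)=x$ at each
critical point \cite[Theorem 4.1]{Mil}. Put $V_i=f^{-1}(i+\frac12)$.

\begin{theorem}[\cite{BH,Qin10,Weh}]\label{t:moduli}
 Let $\xi$ be a Morse--Smale gradient.
 \begin{enumerate}
  \item $\cM(\xi)$ is a smooth flow category, graded by the index.
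	Intersection with the levels embeds $\cM(x,z)$ smoothly in
	$V_x\times\cdots\times V_{z-1}$.
  \item If there is no bottom boundary, the broken trajectories from an
	arbitrary point to $y$ form a compact manifold with corners
	$\overline D_y$. Its faces are the products
	$\overline D_x\times\cM(x,y)$.
  \item If $M$ is closed, the dual statement holds for the space
	$\overline D{}^{\op}_x$ of broken trajectories from $x$ to an
	arbitrary point. The space $M\times[0,\infty)$ of trajectories of
	finite duration compactifies to a manifold with corners $T$. Its
	faces are $M\times\{0\}$ and the products
	$\overline D_x\times\overline D{}^{\op}_x$.
 \end{enumerate}
\end{theorem}

We need one feature of these smooth structures. Near a broken trajectory,
each space is a transverse fiber product of spaces of local trajectories.
In a Morse chart, a local trajectory runs from $(u,\tau v)$ to
$(\tau u,v)$ in time $-\log\tau$, where $\tau\ge0$. These parameters
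$\tau$ are defining functions of the faces, and the time spent elsewhere
is a smooth function.

\subsection{Smoothing Theory}

A \emph{smoothing} of a PL manifold $P$ is a smooth structure in which
some PL triangulation of $P$ is a smooth triangulation. On a manifold with
boundary we take smoothings to be products in a collar; this can be
arranged without changing them on the boundary. The following facts hold
in all dimensions \cite{HM}; see also \cite[Essay IV]{KS} for the relative
formulation.
\begin{enumerate}
 \item[(S1)] Let a smoothing be given near a closed subpolyhedron
	     $A\subset P$. Its extensions to $P$, up to concordance
	     relative to $A$, correspond bijectively to the lifts to $BO$
	     of the stable tangent map $P\to BPL$, up to vertical homotopy
	     relative to $A$. This correspondence respects restriction to
	     open sets, and takes products to Whitney sums.
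 \item[(S2)] Let $P$ be smoothed. A concordance of this smoothing on a
	     neighborhood of a closed set extends to $P$, after the
	     neighborhood is made smaller.
 \item[(S3)] Concordant smoothings are diffeomorphic. In particular, every
	     smoothing of a PL disk is diffeomorphic to the standard disk.
\end{enumerate}
Every PL manifold of dimension at most $7$ has a smoothing. In the other
direction, a compatible PL structure given near a closed subset of a
smooth manifold extends to the whole manifold, and compatible PL
structures are unique up to PL homeomorphism \cite{Mun}.

\section{Flow Lines and Handles in Classifying Spaces}\label{s:BC}

\subsection{The Boardman--Vogt Resolution}

A non-identity morphism of $WC$ \cite{BV} is a word
$(\alpha_0,\ell_1,\alpha_1,\dots,\ell_k,\alpha_k)$ of composable
non-identity morphisms of $C$ and lengths $\ell_j\in[0,1]$. If $\ell_j=0$,
it is deleted and its two neighbors are composed. Concatenation with
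length $1-t$ defines $\gl{t}$. The case $t=0$ is the composition, and $WC$
is collared.

Suppose $C$ is polyhedral. Then $WC(x,z)$ is obtained from $C(x,z)$ by
attaching products of morphism spaces with cubes along finite-to-one PL
maps. Such a map can be made simplicial, and is then injective on each
simplex. So $WC(x,z)$ is canonically a polyhedron, and the collars are PL.

\begin{lemma}\label{l:WK}
 If $K$ is collared, then $WK\cong K$ by an isomorphism fixing the
 objects. For a PL or smooth flow category the isomorphism is PL or
 smooth.
\end{lemma}

\begin{proof}
 The preimage under $WK\to K$ of the image of \eqref{e:corner} is
 parametrized by
 \begin{equation}\label{e:Wchart}
  (\alpha_0,r_1,\alpha_1,\dots,r_k,\alpha_k),\qquad
  \alpha_j\in K^\circ(x_j,x_{j+1}),\quad r_j\in[0,1+\varepsilon).
 \end{equation}
 Here $r_j\le1$ stands for the length $1-r_j$, and $r_j\ge1$ stands for
 the operation $\gl{r_j-1}$ of $K$. These charts are PL in the PL case,
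 and they define the smooth structure of $WK$ in the smooth case. Choose a
 PL or smooth isomorphism $\theta:[0,1+\varepsilon)\to[0,\varepsilon)$
 with $\theta(r)=r-1$ for $r\ge1+\varepsilon/2$. Write a point in the
 chart with the largest possible set of intermediate objects, and send it
 to $\alpha_0\gl{\theta(r_1)}\cdots\gl{\theta(r_k)}\alpha_k$. By
 associativity, objects with $r_j>1+\varepsilon/2$ can be omitted from
 this formula. Hence it is locally given by applying $\theta$ to the
 coordinates of one chart. It is bijective and preserves composition.
\end{proof}

For a collared category $K$, put
\[
 X(K)=\Bigl(\coprod_{x\le y}K(x,y)\times[x,y]\Bigr)\Big/\!\sim,
\]
where, for $\alpha:x\to y$ and $\beta:y\to z$, the pair $(\alpha\beta,s)$
is identified with $(\alpha,s)$ if $s\le y$ and with $(\beta,s)$ if
$s\ge y$. This space is compact. As a set, it consists of the objects and
one open arc for each indecomposable morphism. The next lemma follows the
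idea of \cite{CJS}.

\begin{lemma}\label{l:X}\hspace*{\fill}
 \begin{enumerate}
  \item $X(\cM(\xi))$ is homeomorphic to the union of the critical points
	and the trajectories between them, with arcs going to
	trajectories.
  \item $X(WC)$ is homeomorphic to $BC$. An arc from $x$ to $y$ lies in
	the stable stratum of $x$ and in the unstable stratum of $y$.
 \end{enumerate}
\end{lemma}

Here a point of $BC$ in the open simplex of a chain $x_0\to\cdots\to x_k$
belongs to the stable stratum of $x_0$ and the unstable stratum of $x_k$.

\begin{proof}
 For (1), send $(\gamma,s)$ to the point of $\gamma$ at level $s$. This is
 a continuous bijection from a compact space to a Hausdorff space.

 For (2), consider a chain with objects $x_0<\cdots<x_{k+1}$. Let $t_j$ be
 the barycentric coordinates on its simplex, and put
 $s_j=t_0+\cdots+t_{j-1}$. To lengths $\ell_1,\dots,\ell_k$ assign the
 subset defined by
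 \[
  s_j(1-s_{j+1})=(1-\ell_j)\,s_{j+1}(1-s_j),\qquad 1\le j\le k.
 \]
 For $\ell_j=0$ the $j$-th equation says $t_j=0$. For $\ell_j=1$ it says
 $s_j=0$ or $s_{j+1}=1$, so the subset is the union of those assigned to
 the two halves of the word. If $0<\ell_j<1$ for all $j$, the subset is
 the closure of one orbit of the flow on the open simplex that translates
 all the coordinates $\log(s_j/(1-s_j))$ at unit speed. Each orbit occurs
 exactly once.

 In every case the height $\sum t_jx_j$ maps the subset bijectively onto
 $[x_0,x_{k+1}]$. The point of height $s$ depends continuously on
 $(\ell,s)$, since this function has a closed graph. We obtain a
 continuous bijection $X(WC)\to BC$ with the stated property.
\end{proof}

\subsection{Caps}

\begin{definition}
 A \emph{lower cap} of a smooth or PL flow category $K$ consists of disks
 $D_x$, with boundaries $L_x$ and enlargements
 $E_x=D_x\cup(L_x\times[0,\varepsilon))$, together with open embeddings
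 \[
  E_x\times K^\circ(x,y)\longrightarrow L_y,\qquad(p,\alpha)\mapsto
  p\alpha\qquad(x<y),
 \]
 called \emph{charts}. For $w<x<y$, $p\in E_w$ and $p'\in E_x$, we require
 \begin{equation}\label{e:cap}
  p\gamma=p'\beta\iff
  \gamma=\alpha\gl{t}\beta\ \text{ and }\ p'=(p\alpha,t)
  \ \text{ for some }\alpha\in K^\circ(w,x),\ 0<t<\varepsilon.
 \end{equation}
 In the smooth case $D_x$ is a Euclidean unit disk and $(u,t)=(1+t)u$. The
 cap is \emph{complete} if each $L_y$ is covered by the charts.

 An \emph{upper cap} is a lower cap of $K^{\op}$. We write its charts as
 $K^\circ(x,y)\times E_y^{\op}\to L_x^{\op}$, $(\beta,q)\mapsto\beta q$,
 so that $(\alpha\gl{t}\beta)q=\alpha(\beta q,t)$.
\end{definition}

The formula $p(\alpha\gl{t}\beta)=(p\alpha,t)\beta$, used also for $t=0$,
extends each chart continuously to $E_x\times K(x,y)$. Hence
\[
 S_{x,y}=\bigcup_{x\le x'<y}D_{x'}K^\circ(x',y)
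 =\bigcup_{x\le x'<y}D_{x'}K(x',y)
\]
is a compact subset of $L_y$. For small $\varepsilon$, the charts of the
objects $x'\ge x$ lie in any prescribed neighborhood of it. By
\eqref{e:cap}, the chart of $x$ is disjoint from $S_{x+1,y}$.

If the cap is complete, each point of $L_y$ is uniquely of the form
$p\alpha$ with $p\in D_x$ and $\alpha\in K^\circ(x,y)$. Indeed, one takes
the smallest $x$ whose chart contains the point. In particular,
completeness survives a decrease of $\varepsilon$.

\subsection{The Handles of a Classifying Space}

Let $C$ be polyhedral and $K=WC$. Rescale the barycentric coordinates on
$BC$ so that their maximum is $1$. A point of $BC$ is then a chain of
non-identity morphisms with weights $\ell_x\in[0,1]$ on its objects, at
least one of them equal to $1$. Objects of weight $0$ are deleted.

Let $D_y$ be the space of chains ending at $y$, with arbitrary weights in
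$[0,1]$ on the other objects. Let $L_y\subset D_y$ be the subspace where
some weight is $1$. Then $L_y$ is the lower link of \cite{TT}, and scaling
the weights identifies $D_y$ with the cone on $L_y$. Define $D_x^{\op}$
and $L_x^{\op}$ dually. Cutting chains at objects of weight $1$ gives
\begin{equation}\label{e:handles}
 L_y=\bigcup_{x<y}D_x\times K(x,y),\qquad
 BC=\bigcup_xH_x,\qquad H_x=\{\ell_x=1\}=D_x\times D_x^{\op}.
\end{equation}
The pairwise intersections are $D_w\times K(w,x)\times K(x,y)$ and
$D_x\times K(x,y)\times D_y^{\op}$, respectively. The cone on a polyhedron
is canonically a polyhedron. So \eqref{e:handles} defines, by induction,
PL structures on $L_y$, $D_y$, their duals, and $BC$. These are the PL
structures meant in the introduction. For a discrete category they are PL
isomorphic to the usual ones, because $D_y$ is then a cubical cone.

\begin{lemma}\label{l:PLcaps}\hspace*{\fill}
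 \begin{enumerate}
  \item If all $L_x$ are PL spheres, then $K$ is a PL flow category with
	$|x|=\dim D_x$, and the disks $D_x$ form a complete lower cap.
  \item If $BC$ is a closed PL $n$-manifold, then all $L_x$ and
	$L_x^{\op}$ are PL spheres, and $\dim D_x+\dim D_x^{\op}=n$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Define $p\alpha$ by concatenation. The object $x$ gets weight $1$ if
 $p\in D_x$, and weight $1-t$ if $p=(u,t)$. This identifies
 $E_x\times K^\circ(x,y)$ with the open subset of $L_y$ on which
 $\ell_x>1-\varepsilon$ and $\ell_{x'}<1$ for all $x<x'<y$. The map is PL,
 because over the piece $D_w\times K(w,x)$ of $L_x$ it is given by
 $\gl{t}$. Condition \eqref{e:cap} and completeness are read off from the
 weights. Finally $K^\circ(x,y)$ is a PL manifold, since its product with
 $E_x$ is one.

 (2) The link of the vertex $x$ in $H_x$, and hence in $BC$, is the join
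 of $L_x$ and $L_x^{\op}$. Each factor of a join is the link of a simplex,
 or the whole join. So both are PL spheres.
\end{proof}

\section{Gradient Flows from Caps}\label{s:construction}

In this section $K$ is a flow category with a complete lower cap and an
upper cap, which need not be complete. We assume
$\dim D_x+\dim D_x^{\op}=n$ for all $x$.

\subsection{The Level Sets}

The level sets can be constructed in either the smooth or the PL setting.
For $x\le i$, consider the open set
\[
 A_x^i=L_x^{\op}\setminus\bigcup_{x<y\le i}K^\circ(x,y)D_y^{\op}.
\]

\begin{lemma}\label{l:levels}
 There are closed $(n-1)$-manifolds $V_0=\emptyset,V_1,\dots,V_m$ with the
 following properties.
 \begin{enumerate}
  \item $V_i$ is covered by open embeddings $E_x\times A_x^i\to V_i$,
	$(p,v)\mapsto[p,v]$, for $x\le i$. If $w<x$, $p\in E_w$ and
	$p'\in E_x$, then
	\begin{equation}\label{e:level}
	 [p,v]=[p',v']\iff p'=(p\alpha,t)\text{ and }v=\alpha(v',t)
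	 \text{ for some }\alpha\in K^\circ(w,x),\ 0<t<\varepsilon.
	\end{equation}
  \item The formula $\varphi_y(p\beta,q)=[p,\beta q]$ defines an open
	embedding $\varphi_y:L_y\times E_y^{\op}\to V_{y-1}$.
  \item $V_y$ is obtained by surgery along $\varphi_y$:
	\[
	 V_y=\bigl(V_{y-1}\setminus\varphi_y(L_y\times D_y^{\op})\bigr)
	 \cup(E_y\times L_y^{\op}),\qquad
	 \varphi_y(u,(v,t))=[(u,t),v]\quad(0<t<\varepsilon).
	\]
 \end{enumerate}
 If the upper cap is complete, then $V_m=\emptyset$.
\end{lemma}

\begin{proof}
 Suppose $V_{y-1}$ satisfies (1). The formula in (2) makes sense, because
 $\beta q\in A_x^{y-1}$. It is consistent on overlaps, because
 \[
  [p,(\alpha\gl{t}\beta)q]=[p,\alpha(\beta q,t)]=[(p\alpha,t),\beta q].
 \]
 By completeness it defines $\varphi_y$ everywhere, and $\varphi_y$ is a
 local isomorphism. We claim that, for $(p,v)\in E_x\times A_x^{y-1}$,
 \begin{equation}\label{e:image}
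  [p,v]=\varphi_y(u,q)\iff u=p\beta\text{ and }v=\beta q
  \text{ for some }\beta\in K^\circ(x,y).
 \end{equation}
 Only the forward implication needs proof. Write $u=p'\gamma$ with
 $p'\in E_{x'}$, so that $[p,v]=[p',\gamma q]$. If $x'=x$, take
 $\beta=\gamma$. If $x'>x$, then \eqref{e:level} gives $p'=(p\alpha,t)$
 and $v=\alpha(\gamma q,t)$, and we take $\beta=\alpha\gl{t}\gamma$. If
 $x'<x$, it gives $p=(p'\alpha,t)$ and $\gamma q=\alpha(v,t)$. Condition
 \eqref{e:cap} for the upper cap then yields $\gamma=\alpha\gl{t}\beta$
 and $v=\beta q$, and so $u=p\beta$.

 In \eqref{e:image} the point $v$ determines $\beta$ and $q$. Thus
 $\varphi_y$ is injective, and we can define $V_y$ by (3). By
 \eqref{e:image}, the surgery cuts $E_x\times A_x^{y-1}$ down to
 $E_x\times A_x^y$, and this set meets $E_y\times L_y^{\op}$ as prescribed
 by \eqref{e:level}. If the upper cap is complete, every $A_x^m$ is empty.
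\end{proof}

Note that $V_y$ involves only the charts for pairs of objects $\le y$.

\begin{example}\label{ex:PL}
 Let $C$ be polyhedral, and suppose that all its links are PL spheres with
 $\dim L_x+\dim L_x^{\op}=n-2$. Apply the lemma to the two caps given by
 Lemma \ref{l:PLcaps}. Concatenation identifies $E_x\times A_x^i$ with the
 subset of
 \[
  \Bigl\{\max_{x'\le i}\ell_{x'}=1=\max_{x'>i}\ell_{x'}\Bigr\}\subset BC
 \]
 on which $\ell_x>1-\varepsilon$ and $\ell_{x'}<1$ for $x<x'\le i$. These
 subsets overlap as in \eqref{e:level}, so the displayed set is $V_i$. Put
 $P_i=H_1\cup\cdots\cup H_i$. The handle $H_y$ meets $P_{y-1}$ in
 $L_y\times D_y^{\op}$, which is embedded in $V_{y-1}$ by $\varphi_y$. By
 induction, $P_i$ is a PL manifold with boundary $V_i$. In particular,
 $BC$ is a closed PL $n$-manifold.
\end{example}

\subsection{The Trajectories}

Now let $K$ and both caps be smooth. For each $y$, take the elementary
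cobordism from $V_{y-1}$ to $V_y$ defined by $\varphi_y$
\cite[Theorem 3.12]{Mil}. It carries a gradient with a single critical
point $y$, with descending sphere $\varphi_y(L_y\times0)$ and ascending
sphere $0\times L_y^{\op}$. The flow from $V_{y-1}$ to $V_y$ is the
identity on $V_{y-1}\cap V_y$, and is given on the tube by
\begin{equation}\label{e:flow}
 \varphi_y(u,rv)\longmapsto[ru,v],\qquad
 u\in L_y,\quad v\in L_y^{\op},\quad0<r<1+\varepsilon.
\end{equation}
The pairs \eqref{e:flow} with $r=0$ are the endpoints of the trajectories
that break at $y$. Let $M_i$ be the union of the first $i$ cobordisms, and
let $\xi$ be the resulting gradient on $M_m$.

\begin{theorem}\label{t:construction}
 The gradient $\xi$ is Morse--Smale, and $\cM(\xi)\cong K$ as smooth flow
 categories.
\end{theorem}

\begin{proof}
 We first show, by induction on $x$, that the backward limit of the
 trajectory through $[p,v]\in E_x\times A_x^i$ depends only on $p$.
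 Flowing down to $V_x$ does not change $[p,v]$. If $p=0$, the limit is
 $x$. Otherwise write $p=ru$ and $u=p'\alpha$. By \eqref{e:flow} the
 trajectory comes from $[p',\alpha(rv)]$, and its limit depends only on
 $p'$.

 Now take a point $[p,\beta0]$ of the descending sphere of $y$. The
 ascending manifold through it contains $\{p\}\times A_x^{y-1}$, and the
 descending sphere contains $E_x\times\{\beta0\}$. These are transverse in
 $V_{y-1}$, so $\xi$ is Morse--Smale.

 By Lemma \ref{l:WK} it remains to show $WK\cong\cM(\xi)$. Take a word
 \eqref{e:Wchart} from $x_0=x$ to $x_{k+1}=z$. Define $p_j\in E_{x_j}$ and
 $q_j\in E_{x_j}^{\op}$ by
 \[
  p_0=0,\quad p_j=r_j\cdot(p_{j-1}\alpha_{j-1});\qquad
  q_{k+1}=0,\quad q_j=r_j\cdot(\alpha_jq_{j+1}),
 \]
 where the dot denotes scalar multiplication. Assign to the word the
 points
 \[
  [p_j,\alpha_jq_{j+1}]\in V_i\qquad(x_j\le i<x_{j+1}).
 \]
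 Put $u=p_{j-1}\alpha_{j-1}$ and $v=\alpha_jq_{j+1}$. The points just
 below and just above $x_j$ are $\varphi_{x_j}(u,r_jv)$ and $[r_ju,v]$. So
 by \eqref{e:flow} we have a broken trajectory from $x$ to $z$, which
 breaks at the objects with $r_j=0$. If $r_j>1$, then \eqref{e:cap} and
 \eqref{e:level} show that replacing $(\alpha_{j-1},r_j,\alpha_j)$ by
 $\alpha_{j-1}\gl{r_j-1}\alpha_j$ changes none of the points. Hence the
 formulas agree on overlapping charts and define a smooth map
 \[
  WK(x,z)\longrightarrow\cM(x,z)\subset V_x\times\cdots\times V_{z-1}.
 \]
 It preserves composition. It is an immersion, because the point in
 $V_{x_j}$ smoothly determines $p_j$ and $\alpha_j$, and then
 $r_j=\langle p_j,p_{j-1}\alpha_{j-1}\rangle$.

 To see that it is bijective, follow a broken trajectory from $x$ to $z$
 downward. It meets $V_{z-1}$ at some $\varphi_z(u,0)$. Write $u=p\alpha$
 in the unique way with $p\in D_{x'}$ and $\alpha\in K^\circ(x',z)$. The
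 trajectory passes unchanged through the levels down to $V_{x'}$, so
 $x'\ge x$. If $x'=x$, then $p=0$ and we stop. Otherwise it meets
 $V_{x'-1}$ at a point $\varphi_{x'}(u',r\cdot(\alpha0))$ with $p=ru'$ and
 $r\le1$, and we repeat the step with $u'$. This produces the unique word
 with all $r_j\le1$ that maps to the trajectory. Every point of $WK(x,z)$
 is represented by exactly one word with all $r_j\le1$. So the map is a
 smooth embedding with image $\cM(x,z)$, and Theorem \ref{t:moduli}(1)
 finishes the proof.
\end{proof}

\section{Realization of Flow Categories}\label{s:proofs}

Throughout this section, $O\subset K^\circ(x,y)$ denotes the union of the
open collars $\{0<t<\varepsilon\}$. Let $O_\delta$ be the closed subset on
which some collar coordinate is at most $\delta$. Its complement is
relatively compact in $K^\circ(x,y)$.

\subsection{Smoothing the Caps}

\begin{proposition}\label{p:smoothcap}
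 Let $K$ be a PL flow category with a complete lower cap. After decreasing
 $\varepsilon$, the manifolds $K^\circ(x,y)$ and $E_x$ have smoothings
 that make $K$ a smooth flow category with a smooth complete lower cap.
\end{proposition}

\begin{proof}
 Suppose this has been done for the objects below $y$. Start with the
 smoothing of $L_y$ induced by any smoothing of $D_y$. For
 $x=y-1,\dots,1$, we change it by a concordance and smooth $K^\circ(x,y)$,
 so that the charts of all $x'\ge x$ become smooth.

 Assume that the charts of all $x'>x$ are smooth. The chart of $x$ pulls
 the smoothing of $L_y$ back to $E_x\times K^\circ(x,y)$. Over the collar
 belonging to $x'$, this chart is
 $(p,\alpha,t,\beta)\mapsto(p\alpha,t)\beta$, which is a composite of
 smooth open embeddings. Hence on $E_x\times O$ the pulled back smoothing
 is the product of the given smoothing of $E_x$ with a smoothing of $O$ in
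 which all collars are smooth.

 The manifold $E_x$ is contractible. By (S1), there is a smoothing of
 $K^\circ(x,y)$, equal to that of $O$ near $O_{\varepsilon/2}$, whose
 product with $E_x$ is concordant to the pulled back smoothing relative to
 $E_x\times O_{\varepsilon/2}$. By \eqref{e:cap}, the charts of width
 $\varepsilon/2$ of the objects $x'>x$ meet the chart of $x$ only inside
 $E_x\times O_{\varepsilon/2}$. So we can extend the concordance by the
 constant one over those charts. It is now defined on a neighborhood of
 the compact set $S_{x,y}$. Extend it to $L_y$ by (S2), and decrease
 $\varepsilon$ so that the charts of all $x'\ge x$ lie in the smaller
 neighborhood. This completes the step for $x$.

 The final smoothing of $L_y$ is concordant to the first, so it extends
 over $D_y$. Extend it to $E_y$ as a product. By (S3) and the uniqueness
 of collars, $D_y$ can be identified with the unit disk so that
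 $(u,t)=(1+t)u$.
\end{proof}

Applying the proposition to both caps of $WC$ would give two unrelated
smoothings of the morphism spaces. We apply it to one cap only, and let
the smooth structure of $M$ dictate the other.

\begin{proof}[Proof of Theorem \ref{theorem:dummy}]
\end{proof}
\vspace{-4.2em}
\end{document}
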